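\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{exmp}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\osc}{osc}

\title[Regularizing effect with a nonconvex flux]{Optimal regularizing effect for conservation laws with a Lipschitz nonconvex flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the smoothing effect in generalized $\BV$ spaces for one-dimensional scalar conservation laws whose flux is merely Lipschitz, without any convexity. Let $\Phi$ be convex, and consider the fluxes which are at distance at least $h\,\Phi(h)$ from affine functions on every interval of length $h$. We prove that all the corresponding entropy solutions belong to $\BV^\Psi_\loc$ at positive times if and only if $h\int_0^h\Psi(r)r^{-2}\dd r\leqslant\Phi(h)$, up to a dilation. The space $\BV^\Phi$ known for convex fluxes is thus reached when $\Phi(h)=h^p$, $p>1$, but not when $p=1$. As an application, the Lions--Perthame--Tadmor conjecture with exponent $\alpha$ holds in one dimension for all fluxes of class $\mathrm C^{k,\beta}$ exactly when $k+\beta\geqslant1+1/\alpha$.
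\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the regularity at positive times of the entropy solution of
\begin{equation}\label{cl}
u_t+f(u)_x=0,\qquad u(0,x)=u_0(x),\qquad \|u_0\|_\infty\leqslant M.
\end{equation}
The flux $f$ is Lipschitz on $[-M,M]$, with constant $\kappa$. An affine piece of the flux transports oscillations without damping them, so smoothing requires the condition of Tartar \cite{Tartar}:
\begin{equation}\label{Tartar}
\text{\em $f$ is affine on no subinterval of $[-M,M]$.}
\end{equation}

For a uniformly convex flux, $u(t,\cdot)\in\BV_\loc$ by the works of Lax and Oleinik \cite{Lax,O}. Degenerate convex fluxes lead to the larger spaces $\BV^s$ \cite{BGJ} and $\BV^\Phi$ \cite{CJ17}. Guelmame, Junca and Clamond \cite{GJC} obtained the $\BV^\Phi$ regularity for every strictly convex Lipschitz flux. These results rest on one-sided inequalities for the velocity $a=f'$, which are tied to convexity.

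Without convexity, the best results we know are those of Marconi \cite{Marconi}, for smooth fluxes. He measures the nonlinearity by the distance $d_f(h)$ from $f$ to affine functions on intervals of length $h$. Under \eqref{Tartar}, he proves that $u(t,\cdot)\in\BV^\Psi_\loc$, where $\Psi(h)$ is $h^\varepsilon$ times the convex envelope of $d_f$ at $h/2$. For a convex flux, the function $\Phi$ of \cite{GJC} is the convex envelope of $d_f(h)/h$, up to dilations, so more than one power of $h$ is lost. Following Cheng \cite{Cheng}, Marconi removes this loss when $f''$ has finitely many zeros, all of finite order.

In this paper, we remove the convexity assumption from \cite{GJC}, with no smoothness and no restriction on the inflection points. We characterize the spaces $\BV^\Psi$ which a lower bound $d_f(h)\geqslant h\,\Phi(h)$ guarantees, for any convex $\Phi$. The space $\BV^\Phi$ is among them, except when $\Phi$ is too close to a linear function. In that case a counterexample shows that a loss is unavoidable. We also find the sharp exponent, for fluxes of finite smoothness, in the one-dimensional conjecture of Lions, Perthame and Tadmor \cite{LPT}.

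The results are stated in Section \ref{sec2}, and the basic counterexample is given in Section \ref{sec3}. Section \ref{sec4} provides a substitute for the Oleinik inequality along the wave front tracking algorithm. It is used in Section \ref{sec5} to count the oscillations at all scales simultaneously. The smoothing effect is deduced in Section \ref{sec6} and its optimality is proved in Section \ref{sec7}.

\section{The main result}\label{sec2}

Solutions are understood in the sense of Kruzkov \cite{K}. We use their existence and uniqueness, the maximum principle, the $\mathrm L^1$ contraction and the finite speed of propagation, see \cite[Chap.~6]{Bressan}. The estimates below give $u(t)=u(t,\cdot)$ a right-continuous representative, which is always the one considered.

\begin{definition}{\bf[$\BV^\Psi$ spaces \cite{MO}]}
A \emph{gauge} is a continuous convex function $\Psi$ on $[0,2M]$ with $\Psi(0)=0$ and $\Psi>0$ elsewhere. For $w:K\to[-M,M]$,
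\[
\TV^\Psi w\{K\}=\sup_{x_0<\dots<x_n\in K}\ \sum_{i=1}^n\Psi(|w(x_i)-w(x_{i-1})|),
\]
and $w\in\BV^\Psi(K)$ if $\TV^\Psi(\lambda w)\{K\}<\infty$ for some $\lambda\in\,]0,1]$. For $\Psi(h)=h^p$, this space is denoted by $\BV^{1/p}$.
\end{definition}

\begin{definition}{\bf[Number of oscillations]}
$N(w,h)\{K\}$ is the supremum of the integers $n$ for which there are $x_0<\dots<x_n$ in $K$ such that the increments $w(x_i)-w(x_{i-1})$ have alternating signs and absolute values larger than $h$. We omit $K$ when it is the whole domain of $w$.
\end{definition}

\begin{definition}{\bf[Nonlinearity of the flux]}
As in \cite{Marconi}, for intervals $I\subset[-M,M]$, let
\[
d_f(I)=\min_{\ell\text{ affine}}\|f-\ell\|_{\mathrm L^\infty(I)},\qquad d_f(h)=\min_{|I|=h}d_f(I).
\]
We denote by $\Phi_f$ the lower convex envelope on $[0,2M]$ of $d_f(h)/h$, extended by $0$ at $h=0$.
\end{definition}

Our assumption on the flux is that, for some gauge $\Phi$,
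\begin{equation}\label{H}
d_f(h)\geqslant h\,\Phi(h),\qquad 0<h\leqslant2M.
\end{equation}
Under \eqref{Tartar}, $d_f$ is continuous, positive and nondecreasing. Hence $\Phi_f$ is a gauge, and \eqref{H} holds with $\Phi=\Phi_f$.

\begin{remark}{\bf[Convex fluxes]}
If $f$ is convex, let $\phi(h)=\inf_c\,(a^-(c+h)-a^+(c))$, where $a^\pm$ are the one-sided derivatives of $f$. Comparing them with the slopes of chords gives $\phi(h/3)/12\leqslant d_f(h)/h\leqslant\phi(h)$. Thus $\BV^{\Phi_f}$ is the space of \cite{GJC}, where $\phi$ is written by means of generalized inverses.
\end{remark}

For a gauge $\Psi$, set $\Psi^\sharp(h)=h\int_0^h\Psi(r)\,r^{-2}\dd r\in[0,\infty]$. The smoothing effect is governed by the following condition: for some $\lambda\in\,]0,1]$,
\begin{equation}\label{C}
\Psi^\sharp(\lambda h)\leqslant\Phi(h),\qquad 0<h\leqslant2M.
\end{equation}

\begin{theorem}{\bf[Regularizing effect]}\label{main}
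There is an absolute constant $C$ with the following property. Let $f$ be a Lipschitz flux satisfying \eqref{H} and let $u$ be the entropy solution of \eqref{cl}. For all $t>0$ and all compact intervals $K$,
\begin{equation}\label{weak}
N(u(t),h)\{K\}\leqslant\frac{C}{\Phi(h/4)}\Big(\kappa+\frac{|K|}{t}\Big),\qquad0<h\leqslant2M.
\end{equation}
If $\Psi$ satisfies \eqref{C}, then $u(t)\in\BV^\Psi_\loc$ and
\begin{equation}\label{strong}
\TV^\Psi\big(\tfrac\lambda8\,u(t)\big)\{K\}\leqslant C\Big(\kappa+\frac{|K|}{t}\Big).
\end{equation}
Moreover, for $\tau>0$ there is $C'$ such that $\|u(t)-u(t')\|_{\mathrm L^1(K)}\leqslant C'\,\Psi^{-1}(C'|t-t'|)$ whenever $t,t'\geqslant\tau$ are close enough.
\end{theorem}

\begin{theorem}{\bf[Optimality]}\label{opt}
Let $\Phi$ and $\Psi$ be gauges.
\begin{enumerate}
\item[(a)] If \eqref{C} fails for every $\lambda$, there are a Lipschitz flux satisfying \eqref{H} and a compactly supported $u_0$ such that $u(t)\notin\BV^\Psi_\loc$ for all $t\in\,]0,1]$.
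\item[(b)] Let $f$ be any Lipschitz flux satisfying \eqref{Tartar}. If $\TV^\Psi(\lambda u(1))\{[0,1]\}$ is bounded over all solutions of \eqref{cl} for some $\lambda\in\,]0,1]$, then $\Psi(\lambda h/2)\leqslant C'\Phi_f(h)$ for some $C'$ and all $h$. In particular $\BV^{\Phi_f}\subset\BV^\Psi$.
\end{enumerate}
\end{theorem}

Condition \eqref{C} always holds for $\Psi(h)=h^\varepsilon\Phi(h)$, which improves \cite[Theorem 1]{Marconi}. For $\Phi(h)=ch$, it means $\int_0\Psi(r)r^{-2}\dd r<\infty$. For $\Psi=\Phi$, it is the $\nabla_2$ condition of Orlicz spaces: for some $q>1$,
\begin{equation}\label{nabla}
\Phi(h/q)\leqslant\Phi(h)/(2q),\qquad0<h\leqslant2M.
\end{equation}
Indeed, $\varphi(h)=\Phi(h)/h$ is nondecreasing. So \eqref{nabla} gives $\Phi^\sharp\leqslant2\log q\;\Phi$, hence \eqref{C} by convexity. Conversely, \eqref{C} gives $\lambda\,\varphi(\lambda h/A)\log A\leqslant\varphi(h)$ for all $A>1$, and we take $\log A=2/\lambda$. The two theorems therefore have the following consequence.

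\begin{corollary}{\bf[The critical space]}\label{crit}
Assumption \eqref{H} implies $u(t)\in\BV^\Phi_\loc$ for all Lipschitz fluxes, all data and all $t>0$ if and only if $\Phi$ satisfies \eqref{nabla}. In particular, $d_f(h)\geqslant ch^{1+p}$ with $p>1$ implies $u(t)\in\BV^{1/p}_\loc$. For every flux whose gauge $\Phi_f$ satisfies \eqref{nabla}, $\BV^{\Phi_f}$ is the smallest space $\BV^\Psi$ in which a uniform estimate holds.
\end{corollary}

When $\Phi_f$ does not satisfy \eqref{nabla}, it does not determine the best space for the individual flux $f$. A convex flux still yields $\BV^{\Phi_f}$ by \cite{GJC}, a case which Theorem \ref{main} does not recover, while the flux of Section \ref{sec3} does not.

Lions, Perthame and Tadmor \cite{LPT} use another measure of nonlinearity, with $0<\alpha\leqslant1$:
\begin{equation}\label{LPT}
\big|\{v\in[-M,M]:\ |f'(v)-\xi|\leqslant\delta\}\big|\leqslant C\delta^\alpha\qquad\text{for all }\xi\in\R,\ \delta>0.
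\end{equation}
They conjectured that $u(t)\in\mathrm W^{s,1}_\loc$ for all $s<\alpha$; see \cite{CJ13} for the one-dimensional statement with $f\in\mathrm C^1$. In one dimension, this is known for convex fluxes \cite{BGJ} and for smooth ones \cite{Jabin,Marconi}. In general, the answer depends on the smoothness of $f$.

\begin{corollary}{\bf[The Lions--Perthame--Tadmor exponent]}\label{corLPT}
Let $k\geqslant1$ be an integer, $0<\beta\leqslant1$, $r=k+\beta$ and
\[
p=\max\Big(\frac1\alpha,\ \frac{r}{\alpha(r-1)}-1\Big).
\]
If $f\in\mathrm C^{k,\beta}$ satisfies \eqref{LPT}, then for $t>0$ we have $u(t)\in\mathrm W^{s,1}_\loc$ for all $s<1/p$, and $u(t)\in\BV^{1/p}_\loc$ when $p>1$. If $r<1+1/\alpha$, there are such a flux and a solution with $u(t)\notin\mathrm W^{s,1}_\loc$ for all $s>1/p$ and all $t\in\,]0,1]$.
\end{corollary}

Since $p=1/\alpha$ exactly when $r\geqslant1+1/\alpha$, this is the threshold for the conjecture. It fails for some $\mathrm C^2$ flux as soon as $\alpha<1$. For $\mathrm C^{1,1}$ fluxes the sharp exponent is $\alpha/(2-\alpha)$.

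\section{Notes on the loss of the BV regularity for nonconvex fluxes}\label{sec3}

For a convex flux, $d_f(h)\geqslant ch^2$ gives the $\BV$ smoothing effect. This is false without convexity, because a single compression wave can carry oscillations of all sizes.

\begin{exmp}{\bf[A uniformly nonlinear flux without $\BV$ smoothing]}\label{ex}
Write almost every $\sigma\in\,]-1,1[$ as $\sum_{i\geqslant1}\epsilon_i2^{-i}$, with $\epsilon_i=\pm1$, and set
\[
V(\sigma)=\sum_{i\geqslant1}(-1)^{i-1}\epsilon_i2^{-i},\qquad f_*(v)=\int_0^vV(\sigma)\dd\sigma .
\]
The flux $f_*$ is a function of Takagi--Landsberg type. It is even, $1$-Lipschitz, increasing on $[0,1]$, and $f_*(1)=1/2$. Given $k\geqslant0$ and $\epsilon_1,\dots,\epsilon_k$, let $\sigma_0=\sum_{i\leqslant k}\epsilon_i2^{-i}$ and $c_0=\sum_{i\leqslant k}(-1)^{i-1}\epsilon_i2^{-i}$. For $|z|<1$, we have $V(c_0+2^{-k}z)=\sigma_0+(-1)^k2^{-k}V(z)$, so that
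\begin{equation}\label{self}
f_*(c_0+2^{-k}z)=f_*(c_0)+2^{-k}\sigma_0z+(-1)^k4^{-k}f_*(z).
\end{equation}
As $d_{f_*}([-1,1])=1/4$, it follows that $d_{f_*}(I)=|I|^2/16$ for each dyadic interval $I$. An interval of length $h$ contains a dyadic one of length at least $h/4$, whence
\begin{equation}\label{dstar}
d_{f_*}(h)\geqslant h^2/256.
\end{equation}

Extend $V$ by constants, continuously at $\pm1$. We claim that
\[
u_*(t,x)=V\big(x/(t-2)\big),\qquad0\leqslant t<2,
\]
is an entropy solution for the flux $f_*$. It is the uniform limit of the step functions obtained by keeping $n$ terms of the series, so it suffices to check their jumps. These lie on the lines $x=\sigma_0(t-2)$ with $k<n$, and their states are
\[
u_l=c_0+(-1)^k2^{-k}b,\qquad u_r=c_0-(-1)^k2^{-k}b,\qquad\text{for some }b\in\,]0,1[.
\]
By \eqref{self} and the evenness of $f_*$, the chord between these states has slope $\sigma_0$. This is the Rankine--Hugoniot relation. Since $f_*(z)\leqslant f_*(b)$ for $|z|\leqslant b$, the graph lies below the chord when $k$ is even, that is $u_l>u_r$, and above it when $k$ is odd. This is the entropy condition.

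In the limit $b=V(0^+)=2/3$. So for each $k\geqslant0$, $u_*(t)$ has $2^k$ jumps of size $\frac43\,2^{-k}$ in $]-2,2[$. Hence $u_*(t)\notin\BV_\loc$. More generally, for every gauge $\Psi$ and $0<h\leqslant M$,
\begin{equation}\label{tvstar}
\TV^\Psi(h\,u_*(t))\{]-2,2[\}\geqslant\sum_{k\geqslant0}2^k\Psi(2^{-k}h)\geqslant\Psi^\sharp(h).
\end{equation}
\end{exmp}

\section{Wave front tracking algorithm}\label{sec4}

In this section and the next, $M/\delta$ is an integer, $f$ is piecewise affine with nodes in $\delta\Z$, and $u_0$ is a compactly supported step function with values in $\delta\Z$. By \cite{Dafermos} or \cite[Chap.~6]{Bressan}, $u$ is piecewise constant with values in $\delta\Z$, and has finitely many fronts and interactions. The states leaving an interaction point form a monotone sequence. A front of speed $\sigma$ from $u_l$ to $u_r$ satisfies the Rankine--Hugoniot relation and
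\begin{equation}\label{chord}
(u_r-u_l)\big(f(c)-f(u_l)-\sigma(c-u_l)\big)\geqslant0\qquad\text{for $c$ between $u_l$ and $u_r$.}
\end{equation}
We fix $T_0>0$ and an interval $[x_-,x_-+L]$, with $L\geqslant\kappa T_0$, containing the support of $u(t)$ for all $t\leqslant T_0$.

\subsection{The waves}
We use the enumeration of waves of Bianchini and Modena \cite{BM}. Cut the jumps of $u_0$ into steps $\pm\delta$, called \emph{waves}, and number them $1,\dots,n$ from left to right. Let $v:[0,n]\to[-M,M]$ be the continuous function which runs affinely through the levels of the $i$-th wave on $[i-1,i]$. We identify this wave with $[i-1,i]$.

Each front carries one wave for each step between its two states. At an interaction with outer states $u_l$ and $u_r$, the incoming waves form a path from $u_l$ to $u_r$. For each step between $u_l$ and $u_r$, the first wave of this path which crosses it is passed to the outgoing front containing that step. The other incoming waves die. The survivors keep their order, their levels and their orientation.

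Let $E(t)\subset[0,n]$ be the union of the waves alive at time $t$. Define $v^t$ by $v^t(0)=0$, $(v^t)'=v'$ on $E(t)$ and $(v^t)'=0$ elsewhere. Then $v^t=v$ on $E(t)$. As $v^t$ interpolates monotonically the successive values of $u(t)$, we have $N(v^t,h)=N(u(t),h)$.

A \emph{loop} at time $t$ is an interval $J=[y_0,y_1]$ with $y_0,y_1\in E(t)$ and $v(y_0)=v(y_1)$. This common value is its \emph{base}. Such a $J$ is also a loop at every time $t'<t$, and $v^t(J)\subset v^{t'}(J)$.

Let $X_i(t)$ be the position of the wave $i$ if it is alive. A dead wave is given the position of the nearest living wave of smaller index, or $x_-$ if there is none. Then $X_i(t)$ is nondecreasing in $i$, and
\begin{equation}\label{between}
X_i(t)<X_{i+1}(t)\ \Longrightarrow\ i\in E(t)\ \text{ and }\ u(t)=v(i)\text{ on }]X_i(t),X_{i+1}(t)[.
\end{equation}

\subsection{A substitute for the Oleinik inequality}
Fix $0<t'<t\leqslant T_0$. The \emph{mean velocity} is the step function
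\[
s(y)=\frac{X_i(t)-X_i(t')}{t-t'},\qquad y\in[i-1,i[,\qquad s(n)=s(n^-).
\]
As a difference of two monotone functions, it satisfies $\TV s\leqslant2L/(t-t')$.

\begin{lemma}\label{lemg}
There is a Lipschitz function $g$ on $[0,n]$ with $g'=s\,(v^{t'})'$, such that $g\leqslant f(v)$ on the increasing waves alive at time $t$, and $g\geqslant f(v)$ on the decreasing ones.
\end{lemma}

\begin{proof}
Let $U$ be a Lipschitz function with $U_x=u$ and $U_t=-f(u)$. Set
\[
g(y)=v^{t'}(y)\,s(y)-\frac{U(t,X_i(t))-U(t',X_i(t'))}{t-t'},\qquad y\in[i-1,i[.
\]
By \eqref{between} at the times $t$ and $t'$, the jump of the quotient at $y=i$ is $v^{t'}(i)$ times the jump of $s$. So $g$ is continuous and $g'=s\,(v^{t'})'$. Along a front of speed $\sigma$, the time derivative of $U$ is $\sigma u_l-f(u_l)$. Therefore, if $y$ is in a wave alive at time $t$, then $g(y)$ is the average over $[t',t]$ of $f(u_l)+\sigma(v(y)-u_l)$, taken on the front which carries this wave. We conclude by \eqref{chord}.
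\end{proof}

For $\sigma\in\R$, split $[0,n]$ into the maximal intervals on which $s>\sigma$ or on which $s\leqslant\sigma$. If there are at least two, we call them the \emph{excursions} at level $\sigma$. Only finitely many intervals $e$ arise in this way. Let $\mu(e)$ be the measure of the set of $\sigma$ for which $e$ is an excursion at level $\sigma$. The coarea formula gives
\begin{equation}\label{mass}
\sum_e\mu(e)\leqslant2\,\TV s\leqslant4L/(t-t').
\end{equation}
For $J=[y_0,y_1]$, we set
\[
\omega(e)=\osc_ev^{t'},\qquad D(J)=\sum_{e\subset J}\mu(e)\,\omega(e),\qquad\Delta_Js=s(y_1)-s(y_0).
\]

\begin{proposition}{\bf[Loop inequality]}\label{key}
Let $J=[y_0,y_1]$ be a loop at time $t$. Let $I\subset v^t(J)$ be a nontrivial closed interval and $\bar s$ the slope of the chord of $f$ over $I$. Then
\[
d_f(I)\leqslant\varepsilon,\qquad|s(y_i)-\bar s|\leqslant3\varepsilon/|I|\quad(i=0,1),\qquad\text{where}\quad\varepsilon=D(J)+|\Delta_Js|\,\osc_Jv^{t'}.
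\]
\end{proposition}

\begin{proof}
Let $\ell(c)=g(y_0)+s(y_0)(c-v(y_0))$. For $y\in J$,
\[
g(y)-\ell(v^{t'}(y))=\int_{y_0}^y(s-s(y_0))\dd v^{t'}=\int_\R\int_{y_0}^y\big(\mathbf 1_{s>\sigma}-\mathbf 1_{s(y_0)>\sigma}\big)\dd v^{t'}\dd\sigma.
\]
For fixed $\sigma$, the integrand is $\pm1$ on each excursion lying on the other side of $\sigma$ from $s(y_0)$, and $0$ elsewhere. If such an excursion $e$ meets $J$, there are two possibilities. Either $e\subset J$, and it contributes at most $\omega(e)$. Or $y_1\in e$, which requires $\sigma$ to be between $s(y_0)$ and $s(y_1)$, and it contributes at most $\osc_Jv^{t'}$. Hence $|g-\ell(v^{t'})|\leqslant\varepsilon$ on $J$.

The path $v^t$ is closed on $J$. So almost every $c\in I$ is reached in $J$ both on an increasing and on a decreasing wave alive at time $t$. By Lemma \ref{lemg}, $|f-\ell|\leqslant\varepsilon$ on $I$. This gives $d_f(I)\leqslant\varepsilon$ and $|s(y_0)-\bar s|\leqslant2\varepsilon/|I|$. Finally, $|\Delta_Js|\leqslant\varepsilon/|I|$.
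\end{proof}

\section{Counting the oscillations}\label{sec5}

Summing Proposition \ref{key} over disjoint loops controls one scale, in the spirit of the length estimate of \cite{Marconi}. The difficulty is to add the scales. The terms $D(J)$ add up as a geometric series. The terms $|\Delta_Js|$ do not, since all scales may share the same monotone variation of $s$, as in Example \ref{ex}. We limit this sharing by following the returns of $(v,s)$ to the same values.

Recall that $\varphi(h)=\Phi(h)/h$ is nondecreasing. In this section $h$ runs over the powers of $2$ in $]0,M]$, and $C$ denotes absolute constants. A sequence $\psi(h)\geqslant0$ is \emph{admissible} if
\begin{equation}\label{adm}
\sum_{h'\leqslant h}\psi(h')\leqslant\varphi(h)\qquad\text{for all }h.
\end{equation}
For $0<R\leqslant2M$, let $\mathcal S(R)$ be the set of triples $(h,m,j)$, with integers $m,j\geqslant0$, such that $2^{m+j}\varphi(h)\leqslant\varphi(R)$. Summing first in $h$, \eqref{adm} gives
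\begin{equation}\label{S}
\sum_{(h,m,j)\in\mathcal S(R)}\psi(h)\leqslant\sum_{m,j}2^{-m-j}\varphi(R)=4\varphi(R).
\end{equation}

\begin{proposition}\label{count}
Let $0<\eta\leqslant M$, and assume that $d_f(I)\geqslant|I|\,\Phi(|I|)$ whenever $|I|\geqslant\eta$. Let $A(T)$ be the supremum of $\sum_hh\,\psi(h)\,N(u(T),2h)$ over the admissible $\psi$ which vanish for $h<\eta$. Then $A(T)\leqslant CL/T$ for $0<T\leqslant T_0$.
\end{proposition}

\begin{proof}
Fix $T$ and $\psi$, and consider only scales $h\geqslant\eta$. Note that $\Phi(2M)\leqslant d_f(2M)/2M\leqslant\kappa\leqslant L/T$.

\smallskip\noindent{\bf Step 1. Bumps.}
A \emph{bump} at scale $h$ is a loop $J$ at time $T$, with base $c\in h\Z$, such that $[c,c+h]\subset v^T(J)$. Its \emph{weight} is $h\psi(h)$.

Take a subdivision realizing $N(v^T,2h)$. For each interior peak, of value $b$, choose $c\in h\Z\,\cap\,]b-2h,b-h]$. The two adjacent valleys are below $c$, so the closure of the component of $\{v^T>c\}$ containing the peak is a bump. We obtain at least $N(v^T,2h)/2-1$ disjoint bumps at scale $h$, and only these are considered from now on. Since $\sum_hh\psi(h)\leqslant\Phi(M)$, the sum to be estimated is at most $2\Phi(M)$ plus twice their total weight.

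Call a bump \emph{bad} if $\osc_Jv^{T/2}>32h$, and \emph{good} otherwise. On a bad bump, $v^{T/2}$ moves away from the base by more than $16h$ and comes back. At least half of the bad bumps do so in the same direction, so their number is at most $N(v^{T/2},16h)$. The sequence $h\mapsto\psi(h/8)$ is admissible, and $N(v^{T/2},2h)=0$ for $h>M$. Hence the bad bumps have total weight at most $A(T/2)/8$.

We prove below that the good bumps have total weight at most $CL/T$. Then
\[
TA(T)\leqslant\tfrac12\,(T/2)\,A(T/2)+CL.
\]
Since there are finitely many waves, $A$ is bounded, and the proposition follows by taking the supremum over $T$.

\smallskip\noindent{\bf Step 2. Classification of the good bumps.}
Let $t_m=(1+2^{-m})T/2$ for $m\geqslant0$. Denote by $s_m,\mu_m,\omega_m,D_m$ the objects of Section \ref{sec4} for $(t',t)=(t_{m+1},t_m)$. By \eqref{mass},
\begin{equation}\label{total}
\sum_m4^{-m}\sum_e\mu_m(e)\leqslant CL/T.
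\end{equation}
Let $J$ be a good bump with scale $h$ and base $c$, and let $\bar s=(f(c+h)-f(c))/h$. Let $j\geqslant0$ be the least integer such that
\begin{equation}\label{j}
|s_k(y)-\bar s|\leqslant8^k2^j\Phi(h)\qquad\text{for all $k\geqslant0$ and both endpoints $y$ of $J$.}
\end{equation}
It exists because $|s_k|\leqslant2^{k+2}L/T$. If $j=0$, let $m=0$. Otherwise, let $m$ be an index $k$ for which \eqref{j} fails with $j-1$. Set $\theta=8^m2^j\Phi(h)$. Proposition \ref{key} with $I=[c,c+h]$ gives
\[
D_m(J)+32h\,|\Delta_Js_m|\geqslant h\theta/6,
\]
by its first conclusion if $j=0$ and by its second one if $j\geqslant1$.

Suppose first that $D_m(J)\geqslant h\theta/12$. Then $h\psi(h)\leqslant\Phi(h)\leqslant12\cdot8^{-m}D_m(J)/h$. The bumps of one scale are disjoint, and $e\subset J$ implies $\omega_m(e)\leqslant32h$. So these bumps have total weight at most
\[
12\sum_m8^{-m}\sum_e\mu_m(e)\sum_{h\geqslant\omega_m(e)/32}\frac{\omega_m(e)}{h}\leqslant CL/T.
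\]

For each remaining bump, $|\Delta_Js_m|\geqslant\theta/384$. Divide $[\bar s-\theta,\bar s+\theta]$ into $2000$ equal intervals. By \eqref{j}, one of them lies between the values of $s_m$ at the endpoints of $J$; choose one and call it $\Sigma$. The \emph{class} of $J$ is $(h,c,m,j,\Sigma)$.

A \emph{link} is the convex hull $G$ of two consecutive bumps of a class. It is a loop at time $T$ with base $c$, and its \emph{size} is $H(G)=\osc_Gv^T\geqslant h$. Let $H(J)$ be the larger of the sizes of the two links which $J$ forms with its neighbours, or $H(J)=2M$ if $J$ is first or last in its class. We say that a size $H$ is \emph{large} for the class if
\begin{equation}\label{large}
\varphi(H/2)\geqslant2^{m+j+5}\varphi(h).
\end{equation}

\smallskip\noindent{\bf Step 3. Bumps for which $H(J)$ is not large.}
Write $\rho(e)=\osc_ev^T$, and let $\sigma$ be interior to $\Sigma$. No excursion of $s_m$ at level $\sigma$ contains a bump of the class. So every such excursion $e$ which meets $J$ satisfies $\rho(e)\leqslant H(J)$: when $J$ has two neighbours, $e$ is contained in one of the two links. These excursions cover $J$, so the sum of their $\rho(e)$ is at least $h$. Integrating over $\sigma\in\Sigma$,
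\[
\frac{\theta}{1000}\leqslant\sum_{e\sim J}\mu_m(e)\min\Big(1,\frac{\rho(e)}h\Big),
\]
where $e\sim J$ means that $e$ meets $J$ without containing it and that $\rho(e)\leqslant H(J)$. For these $e$, the failure of \eqref{large} gives $\varphi(\max(h,\rho(e)/2))\leqslant2^{m+j+5}\varphi(h)$. Since $h\psi(h)=8^{-m}2^{-j}\theta\,\psi(h)/\varphi(h)$, we get
\[
h\psi(h)\leqslant C\,4^{-m}\sum_{e\sim J}\mu_m(e)\min\Big(1,\frac{\rho(e)}h\Big)\frac{\psi(h)}{\varphi(\max(h,\rho(e)/2))}.
\]
A given $e$ satisfies $e\sim J$ for at most two bumps of each scale. Moreover, for $\rho>0$, \eqref{adm} gives
\[
\sum_{h\leqslant\rho/2}\frac{\psi(h)}{\varphi(\rho/2)}+\sum_{h>\rho/2}\frac\rho h\,\frac{\psi(h)}{\varphi(h)}\leqslant5.
\]
By \eqref{total}, these bumps have total weight at most $CL/T$.

\smallskip\noindent{\bf Step 4. Bumps for which $H(J)$ is large.}
If $J$ is first or last in its class, then $(h,m,j)\in\mathcal S(M)$. Each triple corresponds to at most $CM/h$ classes. By \eqref{S}, these bumps have total weight at most $CM\varphi(M)\leqslant CL/T$. Every other bump is one of the two ends of a link of large size. It remains to bound the sum of $h\psi(h)$ over these links.

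Let $G$ be such a link and $H_k=\osc_Gv^{t_k}$, so that $H_0=H(G)$. As $H_k\leqslant2M$, there is a first $k=k(G)$ with $H_{k+1}\leqslant8H_k$. Let $R(G)=H_k$; then $R(G)\geqslant8^kH(G)$. Proposition \ref{key} on $[t_{k+1},t_k]$, with $I=v^{t_k}(G)$, yields
\[
R(G)\,\Phi(R(G))\leqslant D_k(G)+8R(G)\,|\Delta_Gs_k|.
\]
The two bumps of $G$ have the same $\bar s$ and the same $j$. So \eqref{j} and \eqref{large} give
\[
8|\Delta_Gs_k|\leqslant16\cdot8^k2^j\,h\,\varphi(h)\leqslant\tfrac12\,8^kH(G)\,\varphi(H(G))\leqslant\tfrac12\,\Phi(R(G)).
\]
Thus $D_k(G)\geqslant R(G)\Phi(R(G))/2$, and
\begin{equation}\label{links}
\sum_Gh\psi(h)\leqslant2\sum_k\sum_e\mu_k(e)\,\omega_k(e)\sum_{G\supset e,\ k(G)=k}\frac{h\psi(h)}{R(G)\,\Phi(R(G))}.
\end{equation}

Fix $k$, an excursion $e$ with $\omega_k(e)>0$, a point $y\in e$, and a power of two $R$. Consider the links of the inner sum with $R\leqslant R(G)<2R$. If there is one, then $\omega_k(e)\leqslant8R(G)<16R$. For each of them, $H(G)/2<R$, so $(h,m,j)\in\mathcal S(R)$. Its base $c\in h\Z$ satisfies
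\[
\max\big(h,\,|c-v^T(y)|\big)\leqslant H(G)<2\cdot8^{-k}R.
\]
Each triple $(h,m,j)$ therefore corresponds to at most $C8^{-k}R/h$ classes, and each class has at most two links containing $y$. By \eqref{S}, these links contribute to the inner sum at most
\[
\frac{C8^{-k}R\,\varphi(R)}{R\,\Phi(R)}=\frac{C8^{-k}}{R}.
\]
Summing over $R>\omega_k(e)/16$, the inner sum is at most $C8^{-k}/\omega_k(e)$. By \eqref{total}, the right-hand side of \eqref{links} is at most $CL/T$.
\end{proof}

\section{Compactness and regularity}\label{sec6}

The passage from oscillations to variations is a variant of the decomposition into undulations of \cite{Marconi}.

\begin{lemma}\label{tv}
For every gauge $\Psi$, we have $\TV^\Psi w\leqslant\int_0^{2M}N(w,r)\dd\Psi(r)$.
\end{lemma}

\begin{proof}
Let $r_i=\sup\{r:N(w,r)\geqslant i\}$, with $\sup\emptyset=0$. The integral equals $\sum_i\Psi(r_i)$. Since $\Psi$ is superadditive, it suffices to consider subdivisions whose $n$ increments alternate in sign. We show by induction that their sum is at most $\sum_{i\leqslant n}\Psi(r_i)$.

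The smallest increment has a size $r\leqslant r_n$. If it is the first or the last one, delete it. Otherwise, let $r',r''\geqslant r$ be the sizes of its neighbours, and delete its two endpoints. This leaves $n-2$ alternating increments, one of which has size $r'+r''-r$. By convexity, $\Psi(r')+\Psi(r'')\leqslant\Psi(r)+\Psi(r'+r''-r)$. So the sum has decreased by at most $2\Psi(r)\leqslant\Psi(r_n)+\Psi(r_{n-1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $K'\supset K$ be an open interval of length $|K|+\kappa t$. Setting $u_0=0$ at distance more than $\kappa t$ from $K'$ does not change $u(t)$ on $K'$. Up to the time $T_0=t$, the solution is then supported in an interval of length $L=|K|+5\kappa t$.

Let $f_\delta$ interpolate $f$ on $\delta\Z$, and approximate $u_0$ in $\mathrm L^1$ by step functions with values in $\delta\Z\cap[-M,M]$, supported in the same interval. The front tracking solutions satisfy $u^\delta(t)\to u(t)$ in $\mathrm L^1$. This is shown in \cite[Chap.~6]{Bressan} for $\BV$ data, and extends to our data by the $\mathrm L^1$ contraction. Along a subsequence, the convergence is pointwise on a set $Z\subset K'$ of full measure.

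Given $\eta$, we have $d_{f_\delta}(I)\geqslant d_f(I)-\kappa\delta\geqslant\frac12|I|\Phi(|I|)$ for $|I|\geqslant\eta$ and $\delta$ small. So Proposition \ref{count} applies to $u^\delta$, with $\Phi/2$. The number of oscillations is lower semicontinuous for pointwise convergence. Letting $\delta\to0$, then $\eta\to0$, we obtain
\begin{equation}\label{master}
\sum_hh\,\psi(h)\,N(u(t),2h)\{Z\}\leqslant C\big(\kappa+|K|/t\big)
\end{equation}
for every admissible $\psi$, the sum running over the powers of $2$ in $]0,M]$.

Take $\psi$ equal to $\varphi$ at a single scale and to zero at the others. This shows that all the numbers of oscillations are finite, so $u(t)$ has one-sided limits along $Z$. Its right limit is a right-continuous representative, for which \eqref{master} holds with $K$ in place of $Z$. The same choice of $\psi$ then gives \eqref{weak}.

Under \eqref{C}, the sequence $\psi(h)=\int_{h/2}^h\Psi(\lambda r)r^{-2}\dd r$ is admissible, and $h\psi(h)\geqslant\Psi(\lambda h/2)$. We apply Lemma \ref{tv} and split the integral into the intervals $[\lambda h/4,\lambda h/2]$:
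\[
\TV^\Psi\big(\tfrac\lambda8u(t)\big)\{K\}\leqslant\sum_h\Psi(\lambda h/2)\,N(u(t),2h)\{K\}.
\]
With \eqref{master}, this proves \eqref{strong}.

Finally, let $t\geqslant\tau$. Applying \eqref{strong} on a larger interval to the subdivisions of mesh $|\xi|$ gives, for small $\xi$,
\begin{equation}\label{shift}
\int_K\Psi\big(\tfrac\lambda8|u(t,x+\xi)-u(t,x)|\big)\dd x\leqslant C'|\xi|.
\end{equation}
By Jensen's inequality, $\|u(t,\cdot+\xi)-u(t)\|_{\mathrm L^1(K)}\leqslant C'\Psi^{-1}(C'|\xi|)$, with a larger $C'$. As in \cite{K}, let $\zeta$ be a mollifier in $x$ of width $\xi=|t-t'|$. Both $u-\zeta*u$ and $\xi\,\partial_t(\zeta*u)=-\xi\,\zeta'*f(u)$ are bounded in $\mathrm L^1(K)$ by a multiple of this modulus. The regularity in time follows.
\end{proof}

\section{Optimality}\label{sec7}

We use two elementary constructions. The first one is a version for rough fluxes of the high frequency waves of \cite{CJ13}.

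\begin{lemma}\label{square}
Let $I=[c,c+h]$ and $w\geqslant8d_f(I)/h$, $w>0$. Let $u_0$ be equal to $c$ and to $c+h$, alternately, on consecutive intervals of length $w$. There is $\xi\in\R$ such that, for $t\leqslant1$, the means of $u(t)$ over these intervals translated by $\xi t$ are alternately at most $c+h/4$ and at least $c+3h/4$.
\end{lemma}

\begin{proof}
Let $\xi$ be the slope of the best affine approximation of $f$ on $I$. The solution takes its values in $I$. In the frame moving at speed $\xi$, the flux $f(u)-\xi u$ is within $d_f(I)$ of a constant. So each mean changes by at most $2d_f(I)/w\leqslant h/4$.
\end{proof}

\begin{lemma}\label{glue}
Let $u_n$ be entropy solutions with values in intervals $[0,M_n]\subset[0,M]$ on which $|f'|\leqslant\kappa_n$. Let $K_n$ be intervals, with $\sum_n(\kappa_n+|K_n|)<\infty$. There is an entropy solution with compactly supported datum which, for $t\leqslant1$ and every $n$, coincides with $u_n$ on $K_n$ after a translation in $x$.
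\end{lemma}

\begin{proof}
Set $u_n(0)=0$ at distance more than $\kappa_n$ from $K_n$. For $t\leqslant1$, the new solution equals $u_n$ on $K_n$ and is supported in an interval of length $|K_n|+4\kappa_n$. Place these intervals side by side and add the solutions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{opt}]
(b) Let $B$ be the bound. Lemma \ref{square} with $d_f(I)=d_f(h)$ and $w=8d_f(h)/h$ gives $(1/w-3)\Psi(\lambda h/2)\leqslant B$. Hence $\Psi(\lambda h/2)\leqslant8(B+3\Psi(M))\,d_f(h)/h$. The left-hand side is convex, so $d_f(h)/h$ may be replaced by $\Phi_f(h)$.

(a) For each small $\varepsilon$, there is $h$ with $\Psi^\sharp(\varepsilon h)>\Phi(h)$. If $\Psi^\sharp$ is finite, this forces $h\to0$ as $\varepsilon\to0$; if it is infinite, any $h$ will do. Since $\Psi^\sharp(r)/r$ is nondecreasing, we can choose $h_n$, as small as we wish, such that
\[
\Psi^\sharp(h_n/n)\geqslant4^n\Phi(16h_n),\qquad h_1\leqslant M/8,\qquad h_{n+1}\leqslant h_n/8.
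\]
Let $I_n=[h_n,3h_n]$ and $\gamma_n=2^{10}\Phi(16h_n)$. We also require $12\gamma_n\leqslant2^{-n}$. With $V$ as in Example \ref{ex}, define $f$ by
\[
f'(v)=\gamma_nV\Big(\frac{v-2h_n}{h_n}\Big)\quad\text{on }I_n,\qquad f'(v)=2^{10}\varphi(2M)\,v\quad\text{elsewhere.}
\]
Then $|f'(v)|\leqslant2^{14}\varphi(2M)|v|$.

Let us check \eqref{H}. An interval $I$ of length $h$ contains one of length $h/4$ whose endpoints have the same sign and a ratio at most $2$. The latter contains at most one endpoint of the $I_n$. So $I$ contains an interval of length $h/8$ on which $f'$ is given by a single formula. If it lies in $I_n$, then $h\leqslant16h_n$, and \eqref{dstar} gives $d_f(I)\geqslant2^{-14}\gamma_nh^2/h_n=h^2\varphi(16h_n)$. Otherwise $d_f(I)\geqslant h^2\varphi(2M)$. In both cases $d_f(I)\geqslant h\Phi(h)$.

The function $2h_n+h_nu_*(t,x/\gamma_n)$ is an entropy solution for this flux. Let $u_n$ be the solution with the same datum on $[-3\gamma_n,3\gamma_n]$, repeated periodically. The speeds are at most $\gamma_n$, so the two solutions agree for $|x|<2\gamma_n$ and $t\leqslant1$. Apply Lemma \ref{glue} with $|K_n|=2^{-n}$. Each $K_n$ contains at least $2^{-n}/(12\gamma_n)$ periods. By \eqref{tvstar}, the resulting solution satisfies, for $t\leqslant1$,
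\[
\TV^\Psi(u(t)/n)\geqslant\frac{2^{-n}}{12\gamma_n}\,\Psi^\sharp(h_n/n)\geqslant2^{n-14}.
\]
Therefore $\TV^\Psi(\lambda u(t))=\infty$ for all $\lambda\in\,]0,1]$, although $u(t)$ has compact support.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corLPT}]
In this proof, constants depend on $f$, $\alpha$, $r$ and $M$. Let $|I|=h$, let $d=d_f(I)$, and let $\xi$ be the slope of the best affine approximation of $f$ on $I$. The Landau--Kolmogorov inequality in H\"older spaces gives
\[
\|f'-\xi\|_{\mathrm L^\infty(I)}\leqslant C\big(d/l+l^{r-1}\big),\qquad0<l\leqslant h.
\]
By \eqref{LPT}, the left-hand side is at least $ch^{1/\alpha}$. Thus $d>0$, and $l=\min(h,d^{1/r})$ yields $h^{1/\alpha}\leqslant C(d/h+d^{1-1/r})$. This means $d_f(h)\geqslant ch^{1+p}$. Theorem \ref{main} applies with $\Psi(h)=h^q$ for every $q>p$, and for $q=p$ if $p>1$. The Sobolev regularity follows from \eqref{shift}.

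Now let $r<1+1/\alpha$, so that $1+p=r/(\alpha(r-1))$ and $p>1$. By scaling, take $M=1$. Define
\[
\Theta(x)=c_\alpha\int_0^x(z(1-z))^{1/\alpha-1}\dd z,\qquad0\leqslant x\leqslant1,\qquad\Theta(1)=1.
\]
Then $\Theta(1-x)=1-\Theta(x)$ and $|\Theta(x)-\Theta(x')|\geqslant c|x-x'|^{1/\alpha}$. Extended by constants, $\Theta$ is of class $\mathrm C^{k-1,\beta}$.

For $n\geqslant0$, let $h_n=2^{-n}$ and $b_n=h_n^{1/\alpha}$; note that $b_n^{1/(r-1)}\leqslant h_n$. For $n\geqslant1$, divide $I_n=[h_n,2h_n]$ into an odd number of equal intervals, of length $l_n$ comparable to $b_n^{1/(r-1)}$. On these intervals, let $f'$ go alternately from $b_n$ up to $b_{n-1}$ and back, along rescaled copies of $\Theta$. Extend $f'$ as an odd function. The ratios $b_n/l_n^{r-1}$ are bounded, and the derivatives of $f'$ of orders $1,\dots,k-1$ vanish at the junctions. Hence $f\in\mathrm C^{k,\beta}$.

To check \eqref{LPT}, observe that the $I_n$ with $b_n\leqslant\delta$ have total length at most $C\delta^\alpha$. Among the others, only a bounded number have an image $[b_n,b_{n-1}]$ which meets $[\xi-\delta,\xi+\delta]$. Each of these contributes at most $Ch_n(\delta/b_n)^\alpha=C\delta^\alpha$. Negative values of $v$ are treated by symmetry.

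On the other hand, $f'$ has the same mean on all the subintervals of $I_n$. Consequently
\[
d_f(I_n)\leqslant Cb_nl_n\leqslant Ch_n^{1+p}.
\]
Let $u_n$ be given by Lemma \ref{square} on $I_n$, with $w_n=8Ch_n^p$. Apply Lemma \ref{glue} with $|K_n|=n^{-2}$ and $\kappa_n=b_{n-1}$. For $t\leqslant1$ and large $n$, the resulting solution satisfies
\[
\|u(t,\cdot+w_n)-u(t)\|_{\mathrm L^1}\geqslant c\,n^{-2}h_n\geqslant c'\,n^{-2}\,w_n^{1/p}.
\]
As $u(t)$ has compact support, it is not in $\mathrm W^{s,1}_\loc$ for any $s>1/p$.
\end{proof}

\end{document}
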